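\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tv}{\tilde v}
\newcommand{\tx}{\tilde x}
\newcommand{\tz}{\tilde z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Discrete velocities without angular cutoff]
{On the convergence of a discrete velocity model to the homogeneous Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

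\begin{abstract}
We prove a consistency inequality for the classical discrete velocity model on the lattice $h\Z^3$ when the collision kernel has a non-integrable angular singularity, of any order $\nu\in(0,2)$. No grazing collision is removed from the model. The main tool is a Hardy inequality for the discrete entropy dissipation.

For all inverse power forces $1/r^s$ with $s>2$, and all initial data with finite energy and entropy, we deduce that the discrete solutions converge, up to extraction, to a weak solution of the spatially homogeneous Boltzmann equation. Previous convergence results for such models required an angular cutoff.

For hard, Maxwellian and moderately soft potentials, under moment conditions only, we show that the whole family converges, at an explicit algebraic rate in Kantorovich--Rubinstein distance.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

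\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous dilute gas in $\R^3$ obeys
\begin{equation}\label{be}
\partial_t f_t(v)=\int_{\R^3}\int_{\Sp}B(|v-v_*|,\theta)
\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big]\,d\sigma\,dv_*.
\end{equation}
Here $d\sigma$ is the uniform probability measure on $\Sp$, $\theta$ is the angle between $v-v_*$ and $\sigma$, and
\begin{equation}\label{vprime}
v'=v+z,\qquad v'_*=v_*-z,\qquad z=\tfrac12\big(|v-v_*|\sigma-(v-v_*)\big).
\end{equation}
General background may be found in \cite{Vrev}. Throughout the paper, the initial datum is a probability density with finite energy and entropy:
\begin{equation}\label{data}
\int_{\R^3}f_0(v)\big(|v|^2+|\log f_0(v)|\big)\,dv<\infty.
\end{equation}

\subsection{Assumptions on the kernel}
We suppose that for some $\nu\in(0,2)$ and some positive Lipschitz function $b_0$ on $[0,\pi]$,
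\begin{equation}\tag{\textbf{A1}}
B(|v-v_*|,\theta)=|v-v_*|^\gamma\,b(\theta),\qquad b(\theta)=\theta^{-2-\nu}b_0(\theta),
\end{equation}
so that $\int b\,d\sigma=\infty$. The exponent $\gamma$ is subject to
\begin{equation}\tag{\textbf{A2}}
-2-\nu/2<\gamma<2-\nu.
\end{equation}
For the error estimates we need the stronger condition
\begin{equation}\tag{\textbf{A3}}
\nu<1\qquad\text{and}\qquad -1<\gamma\le1.
\end{equation}
A repulsive force $1/r^s$ gives a kernel of the form \textbf{(A1)} with $\nu=2/(s-1)$ and $\gamma=1-2\nu$. Thus \textbf{(A2)} covers the whole physical range $s>2$, while \textbf{(A3)} means $s>3$. The latter range consists of hard potentials ($s>5$), Maxwellian molecules ($s=5$) and moderately soft potentials ($3<s<5$).

\subsection{The discrete velocity model}
The model goes back to Goldstein--Sturtevant--Broadwell \cite{GSB}. Velocities lie on a lattice, and the integral in $\sigma$ is replaced by the average over those outcomes of a collision which stay on the lattice.

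Fix a mesh $h\in(0,1)$ and a maximal speed $V\ge 2$, and set
\begin{gather*}
\Lambda=\{v\in h\Z^3:\ |v|\le V\},\\
\cP=\{(v,v_*)\in\Lambda^2:\ v\ne v_*,\ |v|^2+|v_*|^2\le V^2\}.
\end{gather*}
For $u\in\Z^3\setminus\{0\}$, the \emph{lattice sphere} through $u$ and its cardinality are
$$
S(u)=\{u'\in\Z^3:\ |u'|=|u|,\ u'-u\in2\Z^3\},\qquad N(u)=\#S(u).
$$
Given $(v,v_*)\in\cP$, we always write $u=(v-v_*)/h$. The velocities \eqref{vprime} belong to $h\Z^3$ exactly when $\sigma=u'/|u|$ with $u'\in S(u)$, and then $(v',v'_*)\in\cP$. If $u'\ne u$, we call $(v,v_*,u')$ a \emph{collision} and give it the rate
$$
\Gamma=B(|v-v_*|,\theta)/N(u).
$$
The model is the finite system
\begin{equation}\label{dvm}
\frac{d}{dt}f^h_t(v)=\sum_{v_*:\,(v,v_*)\in\cP}\ \sum_{u'\in S(u)\setminus\{u\}}
\Gamma\,\big[f^h_t(v')f^h_t(v'_*)-f^h_t(v)f^h_t(v_*)\big],
\end{equation}
for $v\in\Lambda$. We take $f^h_0(v)$ proportional to the integral of $f_0$ over $v+[-h/2,h/2)^3$, with total mass $1$, and we view $f_t^h$ as a measure on $\R^3$.

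The rate $\Gamma$ is unchanged when the two particles are exchanged, and when the collision is reversed. It follows in the usual way that \eqref{dvm} has a unique global nonnegative solution, which preserves mass, momentum and energy. Write $F=f(v)f(v_*)$, $F'=f(v')f(v'_*)$, and
$$
H(f)=\sum_{v\in\Lambda}f(v)\log\frac{f(v)}{h^3},\qquad
D(f)=\sum_{\text{collisions}}\Gamma\,\big(\sqrt{F'}-\sqrt F\big)^2.
$$
Since $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, the $H$-theorem gives
\begin{equation}\label{hth}
H(f^h_t)+\int_0^tD(f^h_s)\,ds\le H(f^h_0),
\end{equation}
first for positive data and then, by continuity, for all data.

\subsection{Goals, known results and difficulties}
Our aim is to show that \eqref{dvm} approximates \eqref{be} as $h\to0$ and $V\to\infty$.

With an angular cutoff, this question has a long history. Bobylev--Palczewski--Schneider \cite{BPS,PSB} proved consistency in dimension $d\ge3$, for the variant in which the collision spheres are centred on the lattice. In dimension $3$ they relied on the equidistribution theorem of Duke \cite{Du} and Golubeva--Fomenko \cite{GF}. Convergence of solutions was obtained by Palczewski--Schneider \cite{PS} and, for DiPerna--Lions solutions, by Mischler \cite{Mi}. Panferov--Heintz \cite{PH} treated a model based on the Carleman representation, and Fainsilber--Kurlberg--Wennberg \cite{FKW} proved consistency in dimension $2$.

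These results leave out the kernels of all inverse power forces. Such kernels are mentioned in \cite{FKW}, but the theorem proved there requires a $C^2$ integrand. To our knowledge, no convergence result was available for a lattice model without cutoff. The deterministic methods developed for singular kernels are mostly spectral, see Pareschi--Toscani--Villani \cite{PTV} and Hu--Qi \cite{HQ}. Very recently, Gui--He \cite{GH} proved an error estimate for a Fourier scheme when $2<s<3$, for rapidly decaying data in $H^3$; they leave open the case $s\ge3$. Fourier truncation does not preserve positivity, the collision invariants or the $H$-theorem.

The difficulty is that the sum over $S(u)$ may be a very bad quadrature of a singular integral.
\begin{itemize}
\item If $u=(2^j,0,0)$ with $j\ge1$, then $S(u)$ has six points, however large $j$ is.
\item If $u=(u_1,u_2,1)$, the single point $u'=(u_1,u_2,-1)$ contributes at least $c_\e|u|^{\nu-\e}$ to the discrete version of $\int\theta\,b\,d\sigma$, and at least $c_\e|u|^{\nu-1-\e}$ to that of $\int\theta^2b\,d\sigma$. For $\nu>1$, even the discrete momentum transfer is therefore unbounded as $h\to0$.
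\end{itemize}
Such relative velocities are rare, but one has to show that $f^h_t\otimes f^h_t$ gives them polynomially small mass. The entropy bound gives only logarithmic smallness, and we know of no $\ell^p$ estimate for \eqref{dvm}, $p>1$, which is uniform in $h$.

We use instead the dissipation $D$. In the continuous setting, Villani \cite{VH} used it to give a meaning to grazing collisions, and Alexandre--Desvillettes--Villani--Wennberg \cite{ADVW} showed that it controls a Sobolev norm of $\sqrt f$. The proof in \cite{ADVW} rests on a cancellation lemma and a Fourier identity, which we do not have on the lattice. Our substitute is a Hardy inequality (Proposition \ref{hardy}). It comes from the observation that \emph{every} discrete probability measure on $\Sp$ satisfies a fractional Sobolev inequality on most of its support. To turn consistency into an error estimate, we then add a source term to the Kantorovich--Rubinstein inequality of Fournier--Mouhot \cite{FM}, which builds on Tanaka \cite{Ta} and Fournier \cite{F06}.

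\subsection{Notation}
We write $\la f,\varphi\ra=\int\varphi\,df$. We denote by $\cF_1$ the set of $1$-Lipschitz functions on $\R^3$, and by $\cF_2$ the set of $C^2$ functions with $|\nabla^2\varphi|\le1$. The Kantorovich--Rubinstein distance is
$$
d_1(f,g)=\sup_{\varphi\in\cF_1}\la f-g,\varphi\ra=\min_\pi\int|v-\tv|\,\pi(dv,d\tv),
$$
where $\pi$ runs over the couplings of $f$ and $g$. For $z\in\Z^3\setminus\{0\}$, $\gcd(z)$ is the greatest common divisor of the coordinates, and $z$ is \emph{primitive} if $\gcd(z)=1$.

Constants $c,C>0$ may depend on $B$ and $f_0$, but not on $h$, $V$ or $t$. When a radius $R\ge2$ has been fixed, $X\lesssim Y$ means that $X\le C_\e R^\e Y$ for every $\e>0$.

\section{Main results}

Set $\Delta\varphi=\varphi(v')+\varphi(v'_*)-\varphi(v)-\varphi(v_*)$. Let $k\in\{1,2\}$ and $\varphi\in\cF_k$. As a function of $\sigma$, $\Delta\varphi$ vanishes at $\theta=0$, and
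\begin{equation}\label{taylor}
\operatorname{Lip}_\sigma(\Delta\varphi)\le C|v-v_*|^k,\qquad
|\overline{\Delta\varphi}|\le C\theta^k|v-v_*|^k,
\end{equation}
where the bar is the average over the circle on which $\theta$ is fixed. For $k=2$, the second bound holds because $\Delta\varphi=z\cdot(\nabla\varphi(v)-\nabla\varphi(v_*))+O(|z|^2)$ and $\bar z=-(v-v_*)\sin^2(\theta/2)$. If $\nu<k$, we may therefore define
$$
A\varphi(v,v_*)=\frac12|v-v_*|^\gamma\int_{\Sp}b(\theta)\,\overline{\Delta\varphi}\,d\sigma
\quad\text{for }v\ne v_*,\qquad A\varphi(v,v)=0.
$$

\begin{defin}
A weak solution of \eqref{be} is a weakly continuous family $(f_t)_{t\ge0}$ of probability measures, with energy locally bounded in time, such that for all $\varphi\in C^2_c(\R^3)$ and $t\ge0$,
\begin{equation}\label{weak}
\la f_t,\varphi\ra=\la f_0,\varphi\ra+\int_0^t\la f_s\otimes f_s,A\varphi\ra\,ds,
\end{equation}
the integral in $(s,v,v_*)$ being absolutely convergent.
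\end{defin}

The core of the paper is the following estimate. It says that the discrete solution nearly solves \eqref{be}.

\begin{theo}\label{main}
Assume \textbf{(A1-A2)} and \eqref{data}. There are $h_0,V_0,C>0$ such that for all $h\le h_0$ and $V\ge V_0$, one has $\int_0^\infty D(f^h_t)\,dt\le C$ and the following holds.
\begin{itemize}
\item[(i)] For some $\alpha=\alpha_2>0$ depending only on $\gamma$ and $\nu$, for all $\varphi\in\cF_2$ and $t\ge0$,
\begin{equation}\label{cons}
\Big|\frac{d}{dt}\la f^h_t,\varphi\ra-\sum_{\cP}f^h_t(v)f^h_t(v_*)A\varphi(v,v_*)\Big|
\le CV^{20}h^{\alpha}\big(1+D(f^h_t)\big).
\end{equation}
\item[(ii)] Under \textbf{(A3)}, \eqref{cons} also holds for all $\varphi\in\cF_1$ and any
$$
0<\alpha<\alpha_1:=\frac{\nu(1-\nu)}{12(5+\nu)},
$$
with a constant depending on $\alpha$.
\end{itemize}
\end{theo}

A first consequence is convergence in the whole physical range.

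\begin{cor}\label{conv}
Assume \textbf{(A1-A2)} and \eqref{data}. Let $h_n\to0$ and $V_n\to\infty$, with $V_n^{20}h_n^{\alpha_2}\to0$. Every subsequence of $(f^{h_n})$ has a further subsequence along which, for all $T>0$,
$$
\sup_{[0,T]}d_1(f^{h_n}_t,f_t)\longrightarrow0,
$$
where $(f_t)$ is a weak solution starting from $f_0$. Each $f_t$ has a density, whose energy and entropy do not exceed those of $f_0$.
\end{cor}

We next give an error estimate for hard potentials.

\begin{cor}\label{hard}
Assume \textbf{(A1)}, \textbf{(A3)} with $\gamma\in(0,1]$, and \eqref{data}. Fix $T>0$ and $\alpha\in(0,\alpha_1)$.
\begin{itemize}
\item[(i)] Let $(f_t)$ be a weak solution starting from $f_0$, with constant energy, such that $\sup_{[0,T]}\la f_t,e^{a|v|^\rho}\ra<\infty$ for some $a>0$ and $\rho>\gamma$. Then for all small $h$ and all $V\ge|\log h|^{1/\gamma}$,
$$
\sup_{[0,T]}d_1(f^h_t,f_t)\le C_TV^{20}h^\alpha.
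$$
\item[(ii)] Such a solution exists if $\la f_0,e^{a_0|v|^\rho}\ra<\infty$ for some $a_0>0$ and $\rho\in(\gamma,2]$.
\end{itemize}
\end{cor}

With $V=|\log h|^{1/\gamma}$, the error is thus $O(h^\alpha)$ for every $\alpha<\alpha_1$. For Maxwellian molecules and moderately soft potentials, no exponential moment is needed.

\begin{cor}\label{soft}
Assume \textbf{(A1)}, \textbf{(A3)} with $\gamma\in(-1,0]$, and \eqref{data}. Fix $T>0$ and $\alpha\in(0,\alpha_1)$.
\begin{itemize}
\item[(i)] Let $(f_t)$ be a weak solution starting from $f_0$ such that
$$J(t)=\sup_v\int|v-v_*|^\gamma f_t(dv_*)$$
is integrable on $[0,T]$. Then for $h\le h_0$ and $V\ge V_0$,
$$
\sup_{[0,T]}d_1(f^h_t,f_t)\le C_T\big(V^{20}h^\alpha+V^{-1}\big).
$$
\item[(ii)] If $\gamma=0$, every weak solution has this property. If $-\nu<\gamma<0$, such a solution exists provided that $f_0$ has a finite moment of some order $q>\gamma^2/(\gamma+\nu)$.
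\end{itemize}
\end{cor}

Here $V=h^{-\alpha/21}$ gives an error $O(h^{\alpha/21})$. In both corollaries, $C_T$ depends on $\alpha$ and on the stated bounds for $(f_t)$. No smoothness of $f_0$ is assumed.

Let us point out the limits of these results. The exponents are small and we do not expect them to be optimal. The constants are ineffective, because we use Siegel's theorem. For $2<s\le3$, we obtain convergence only along subsequences, since we do not prove uniqueness of the limit.

Section \ref{s:arith} contains the arithmetic estimates and Section \ref{s:hardy} the Hardy inequality. Theorem \ref{main} and Corollary \ref{conv} are proved in Section \ref{s:cons}, and the error estimates in Section \ref{s:rate}.

\section{Lattice points on planes and spheres}\label{s:arith}

Let $r_j(n)$ be the number of representations of $n$ as a sum of $j$ squares. We use the following classical facts, see \cite{Gr}. For $n\ge1$, both $r_2(n)$ and the number of divisors of $n$ are $O_\e(n^\e)$. By the theorems of Gauss and Siegel,
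\begin{equation}\label{siegel}
r_3(n)\ge c_\e n^{1/2-\e}\qquad\text{if }n\not\equiv0,4,7\pmod 8.
\end{equation}

Fix $R\ge2$. A lattice sphere is determined by $|u|^2$ and by $u$ modulo $2$. Hence the set $\{0<|u|\le R\}$ is partitioned into at most $8R^2$ lattice spheres, and for every $m>0$,
\begin{equation}\label{poor}
\#\{u:\ 0<|u|\le R,\ N(u)<m\}\le8R^2m.
\end{equation}

For a bounded function $\psi:\Z^3\to[0,\infty)$, we set
$$
T_R\psi(x)=\frac{\psi(x)}R+\frac1{R^2}\sum_{0<|z|\le R}\frac{\gcd(z)}{|z|}\,\psi(x+z),
\qquad[\psi]_R=\sup_{x:\,\psi(x)>0}T_R\psi(x),
$$
with $[0]_R=0$. As we shall see, $T_R\psi$ bounds the mean of $\psi$ after a collision with a typical partner. The purpose of this section is to estimate $[\psi]_R$ for two functions $\psi$ which measure the defects of $S(u)$.

Writing $z=gz'$ with $g=\gcd(z)$ and summing first over $z'$, we find for $\lambda\ge1$
\begin{equation}\label{gcd}
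\begin{gathered}
\sum_{0<|z|\le\lambda}\frac{\gcd(z)}{|z|}\le C\lambda^2,\qquad
\sum_{0<|z|\le\lambda}\frac{\gcd(z)^2}{|z|}\le C\lambda^2\log(2\lambda),\\
\sum_{0<|z|\le\lambda}\frac{\gcd(z)^2}{|z|^2}\le C\lambda\log(2\lambda).
\end{gathered}
\end{equation}

As in \cite{PH}, we often count collisions by fixing the jump. For $y\in\Z^3\setminus\{0\}$, we have $u+2y\in S(u)$ if and only if $u$ lies in the plane
$$
\Pi_y=\{u\in\Z^3:\ y\cdot(u+y)=0\}.
$$

\begin{lem}\label{plane}
Let $y_0\in\Z^3$ be primitive and let $r\ge1$. A plane orthogonal to $y_0$ contains at most $C(r+r^2/|y_0|)$ points of $\Z^3$ in any ball of radius $r$.
\end{lem}

\begin{proof}
Let $n$ be the number of these points. If they are collinear, $n\le2r+1$. Otherwise their convex hull, whose area is at most $\pi r^2$, can be cut into at least $n-2$ nondegenerate lattice triangles. The vector product of two sides of such a triangle is a nonzero integer multiple of $y_0$, so its area is at least $|y_0|/2$.
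\end{proof}

\subsection{Equidistribution on average}
Let $\mu_u$ be the uniform probability measure on $S(u)/|u|\subset\Sp$. For $0<|u|\le R$, put
$$
\omega(u)=\sup\Big\{\int g\,d\mu_u-\int g\,d\sigma:\ g\text{ is $1$-Lipschitz on }\Sp\Big\}\le\pi,
$$
and put $\omega(u)=0$ for other $u$. This function is even. The next lemma follows from Hecke's classical bound for cusp forms, applied to theta series. Finer mean square estimates, without the parity condition, are studied by Lutsko \cite{Lu}.

\begin{lem}\label{equi}
We have $\sum_u\omega(u)^2\le CR^{8/3}$ and $[\omega]_R\lesssim R^{-1/6}$.
\end{lem}

\begin{proof}
For $\ell\ge1$, let $Y_\ell:\Sp\to\R^{2\ell+1}$ list an orthonormal basis of spherical harmonics of degree $\ell$, so that $|Y_\ell|^2=2\ell+1$. For a lattice sphere $S$, let $n_S$ be its squared radius and $W_\ell(S)=\sum_{u\in S}Y_\ell(u/|u|)$.

\smallskip
\emph{Step 1.} For $p\in\{0,1\}^3$ and $\tau=x+iy$ with $y>0$, let
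$$
\Theta_p(\tau)=\sum_{u\in p+2\Z^3,\ u\neq0}|u|^\ell\,Y_\ell(u/|u|)\,e^{i\pi\tau|u|^2/2}.
$$
Since $|u|^2\equiv|p|^2\pmod4$ in this sum, $|\Theta_p(\tau+1)|=|\Theta_p(\tau)|$. If $P$ is a harmonic homogeneous polynomial of degree $\ell$ and $\operatorname{Re}a>0$, the Fourier transform of $P(u)e^{-\pi a|u|^2}$ is $i^{-\ell}a^{-\ell-3/2}P(\xi)e^{-\pi|\xi|^2/a}$. Poisson summation with $a=-i\tau/2$ thus gives
$$
\Theta_p(\tau)=i^{-\ell}(-i\tau)^{-\ell-3/2}\sum_{p'\in\{0,1\}^3}\frac{(-1)^{p\cdot p'}}{\sqrt8}\,\Theta_{p'}(-1/\tau).
$$
The $8\times8$ matrix appearing here is orthogonal. Hence
$$
G(\tau)=\pi^\ell y^{\ell+3/2}\sum_p|\Theta_p(\tau)|^2
$$
is invariant under $SL_2(\Z)$, and it is enough to bound it for $y\ge\sqrt3/2$.

Let $q(t)=t^\ell e^{-t}$ and $M=q(\ell)=\max q$. The maximum of $t^4q(t)$ is at most $(5\ell)^4M$, so that $q(t)\le M\min\{1,(5\ell/t)^4\}$. Consequently,
$$
\sum_{u\ne0}q(\pi y|u|^2)^{1/2}\le CM^{1/2}(\ell/y)^{3/2}.
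$$
For $y\ge\sqrt3/2$ this gives $G(\tau)\le C\ell\,y^{3/2}M(\ell/y)^3\le CM\ell^4$. The bound $G\le CM\ell^4$ therefore holds everywhere.

\smallskip
\emph{Step 2.} Integrating $G$ over $x\in[0,4]$ and using Parseval's identity, we get for all $y>0$
$$
\sum_S|W_\ell(S)|^2\,q(\pi yn_S)\le CM\ell^4y^{-3/2}.
$$
We have $q\ge e^{-1/2}M$ on $[\ell,\ell+\sqrt\ell]$. Choosing $y=\ell/(\pi X)$, we see that the sum of $|W_\ell(S)|^2$ over $X\le n_S\le X(1+\ell^{-1/2})$ is at most $C\ell^{5/2}X^{3/2}$. We sum over $X=(1+\ell^{-1/2})^j\le R^2$, $j\geq 0$, and obtain
\begin{equation}\label{weyl}
\sum_{n_S\le R^2}|W_\ell(S)|^2\le C\ell^3R^3.
\end{equation}

\smallskip
\emph{Step 3.} Let $g$ be $1$-Lipschitz, and let $g_t$ be its image under the heat semigroup of $\Sp$. Then $\|g-g_t\|_\infty\le C\sqrt t$ and $\int|\nabla g|^2d\sigma\le1$. Expanding $g_t$ in spherical harmonics and applying the Cauchy--Schwarz inequality, we find
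$$
\omega(u)^2\le Ct+\frac{C}{N(u)^2}\sum_{\ell\ge1}\ell^{-2}e^{-2t\ell^2}|W_\ell(S(u))|^2.
$$
By \eqref{poor}, the points with $N(u)<R^{2/3}$ contribute at most $CR^{8/3}$ to $\sum\omega^2$. By \eqref{weyl}, the others contribute at most
$$
CR^3t+CR^{-2/3}R^3\sum_{\ell\ge1}\ell\,e^{-2t\ell^2}\le C\big(R^3t+R^{7/3}/t\big).
$$
The choice $t=R^{-1/3}$ proves the first claim. The second follows from the Cauchy--Schwarz inequality and \eqref{gcd}:
$$
T_R\omega\le\pi R^{-1}+CR^{-2}(R\log R)^{1/2}R^{4/3}\lesssim R^{-1/6}.\qedhere
$$
\end{proof}

\subsection{Grazing collisions}
For $\delta\in(0,1]$ and $0<|u|\le R$, we set
$$
\psi_\delta(u)=\frac{|u|}{R}\cdot\frac{\#\{u'\in S(u):\ 0<|u'-u|\le2\delta|u|\}}{N(u)},
$$
and $\psi_\delta(u)=0$ for other $u$. This function is even too. Equidistribution at scale $\delta$ would give $\psi_\delta\le C\delta^2$. This fails pointwise, but it nearly holds after applying $T_R$.

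\begin{lem}\label{caps}
We have $\|\psi_\delta\|_\infty\lesssim\delta$ and $[\psi_\delta]_R\lesssim\delta^2$.
\end{lem}

\begin{proof}
We may assume that $\lambda=\delta R\ge1$, since otherwise $\psi_\delta=0$.

\smallskip
\emph{Step 1.} Write $u=2^ju_0$ with $u_0\in\Z^3\setminus2\Z^3$. A sum of three squares is divisible by $4$ only if all three are even. Hence every integer point of norm $|u|$ lies in $2^j\Z^3$. If $j\ge1$, it follows that $N(u)=r_3(|u_0|^2)$. If $j=0$, the number of odd coordinates is determined by $|u|^2$ modulo $4$, and permuting coordinates shows that $N(u)\ge r_3(|u|^2)/3$. In both cases, \eqref{siegel} gives
\begin{equation}\label{Nlow}
1/N(u)\lesssim1/|u_0|=2^j/|u|.
\end{equation}
The points counted in $\psi_\delta(u)$ have the form $2^ju_0'$, with $|u'_0|=|u_0|$ and $0<|u_0'-u_0|\le2\delta|u_0|$. There are none unless $2\delta|u_0|\ge1$. In that case there are $O(\delta|u_0|)$ choices for the first coordinate of $u_0'$, and then $\lesssim1$ choices for the other two, by the bound on $r_2$. Thus $\psi_\delta\lesssim\delta$.

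If $u+2y\in S(u)$ with $y\neq0$, then $2y\in2^j\Z^3$, so that $2^j\le2\gcd(y)$. Hence \eqref{Nlow} also yields
\begin{equation}\label{byplanes}
\psi_\delta\lesssim\frac1R\sum_{0<|y|\le\lambda}\gcd(y)\,\ind_{\Pi_y}.
\end{equation}

\smallskip
\emph{Step 2.} Let $|x|\le R$, $0<|y|\le R$ and $y_0=y/\gcd(y)$. We claim that
\begin{equation}\label{Tplane}
T_R\ind_{\Pi_y}(x)\lesssim\frac1R\Big(\frac1{|y_0|}+\ind_{\Pi_y}(x)\Big).
\end{equation}
By Lemma \ref{plane} and a dyadic decomposition, for any plane $\Pi$ orthogonal to $y_0$,
\begin{equation}\label{dyad}
\sum_{z'\in\Pi\cap\Z^3,\ 0<|z'|\le R}\frac1{|z'|}\lesssim\frac R{|y_0|},\qquad
\sum_{z'\in\Pi\cap\Z^3,\ 0<|z'|\le R}\frac1{|z'|^2}\lesssim1.
\end{equation}
Write $z=gz'$ with $g=\gcd(z)$, so that $\gcd(z)/|z|=1/|z'|$. The condition $x+z\in\Pi_y$ reads $g\,y_0\cdot z'=m$, where $m=-y_0\cdot(x+y)$ and $|m|\le2R^2$.

If $x\notin\Pi_y$, then $m\ne0$ and $g$ divides $m$. There are $\lesssim1$ values of $g$, and for each of them we apply the first bound in \eqref{dyad}. If $x\in\Pi_y$, then $z'\perp y_0$, there are at most $R/|z'|$ values of $g$ for each $z'$, and we apply the second bound. This proves \eqref{Tplane}.

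\smallskip
\emph{Step 3.} Let $|x|\le R$ and $1\le g\le\lambda$. Fixing the first coordinate as in Step 1, we see that there are $\lesssim\lambda/g$ vectors $y\in g\Z^3$ with $|y|\le\lambda$ and $|x+2y|=|x|$. Therefore
$$
\sum_{0<|y|\le\lambda}\gcd(y)\ind_{\Pi_y}(x)\lesssim\sum_{g\le\lambda}g\cdot\frac\lambda g\le\lambda^2.
$$
Together with \eqref{byplanes}, \eqref{Tplane} and \eqref{gcd}, this gives
$$
T_R\psi_\delta(x)\lesssim\frac1{R^2}\Big(\sum_{0<|y|\le\lambda}\frac{\gcd(y)^2}{|y|}+\lambda^2\Big)\lesssim\delta^2.\qedhere
$$
\end{proof}

\section{A Hardy inequality for the dissipation}\label{s:hardy}

\subsection{A Sobolev inequality for discrete measures on the sphere}
We fix nested partitions of $\Sp$ into \emph{cells}. The only cell of generation $0$ is $\Sp$. The cells of generation $j\ge1$ are the radial projections of the $6\cdot4^{j-1}$ dyadic squares on the faces of a cube, the boundaries being assigned consistently. The weight $|Q|$ of a cell is the inverse of the number of cells in its generation. A cell of generation $j$ has diameter at most $C2^{-j}$ and weight at least $c4^{-j}$, and the weights of disjoint cells add up to at most $1$.

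Let $\mu$ be a finitely supported probability measure on $\Sp$ and let $\kappa\in(0,1)$. A point is \emph{$\kappa$-regular} for $\mu$ if $\mu(Q)\ge\kappa|Q|$ for every cell $Q$ containing it. We call $\mathrm{Reg}$ the set of these points, and we put
$$
\cE(g)=\iint_{\sigma\ne\sigma'}\frac{(g(\sigma)-g(\sigma'))^2}{\operatorname{dist}(\sigma,\sigma')^{2+\nu}}\,\mu(d\sigma)\,\mu(d\sigma').
$$

\begin{lem}\label{sob}
We have $\mu(\mathrm{Reg})\ge1-\kappa$. If $0\le\Psi\le1$ and $\int\Psi\,d\mu\le\tau$ with $\tau>0$, then for every function $g$,
$$
\int_{\mathrm{Reg}}\Psi g^2\,d\mu\le C\kappa^{-2}\tau^{\nu/2}\Big(\cE(g)+\int g^2\,d\mu\Big),
$$
where $C$ depends only on $\nu$.
\end{lem}

\begin{proof}
The maximal cells with $\mu(Q)<\kappa|Q|$ are disjoint and cover the complement of $\mathrm{Reg}$. This proves the first claim.

For the second, we may assume that $\tau<1$. Let $Q$ be a cell of generation $j$ which meets $\mathrm{Reg}$. Denote by $g_Q$ the $\mu$-average of $g$ on $Q$, and by $\cE_Q$ the part of $\cE(g)$ coming from $Q\times Q$. Then
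\begin{equation}\label{poinc}
\int_Q(g-g_Q)^2d\mu=\frac1{2\mu(Q)}\iint_{Q\times Q}(g(\sigma)-g(\sigma'))^2\,d\mu\,d\mu\le C\kappa^{-1}2^{-j\nu}\cE_Q.
\end{equation}
If $Q'\subset Q$ has generation $j+1$ and meets $\mathrm{Reg}$, Jensen's inequality gives
$$
|g_{Q'}-g_Q|^2\le\frac1{\mu(Q')}\int_Q(g-g_Q)^2d\mu\le C\kappa^{-2}2^{j(2-\nu)}\cE(g).
$$
Choose $n$ with $4^{-n}\le\tau<4^{1-n}$. Since $\nu<2$, summing the increments over $j<n$ shows that every cell $Q$ of generation $n$ meeting $\mathrm{Reg}$ satisfies
$$
g_Q^2\le2\int g^2d\mu+C\kappa^{-2}2^{n(2-\nu)}\cE(g).
$$
On each such cell we write $\Psi g^2\le2\Psi g_Q^2+2(g-g_Q)^2$. Summing and using \eqref{poinc}, we get
$$
\int_{\mathrm{Reg}}\Psi g^2d\mu\le4\tau\int g^2d\mu+C\kappa^{-2}\big(\tau2^{n(2-\nu)}+2^{-n\nu}\big)\cE(g),
$$
which is the claim.
\end{proof}

\subsection{The Hardy inequality}
For $V$ large, the energy of $f_0^h$ is bounded, and so is $H(f_0^h)$ from above, by \eqref{data} and Jensen's inequality. Let $\bar f^h_t$ be the density equal to $h^{-3}f^h_t(v)$ on the cube of side $h$ centred at $v$. Its energy is bounded, and this controls the negative part of its entropy. Hence \eqref{hth} gives
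\begin{equation}\label{apriori}
\sup_{t\ge0}\int\bar f^h_t\big(|v|^2+|\log\bar f^h_t|\big)dv+\int_0^\infty D(f^h_t)\,dt\le C.
\end{equation}
In particular there are $L_0\ge2$ and $m_0>0$, independent of $h,V,t$, such that
\begin{equation}\label{spread}
f^h_t\big(\{|w|\le L_0\}\setminus E\big)\ge\tfrac12
\qquad\text{if }E\subset h\Z^3\text{ and }h^3\,\#E\le m_0.
\end{equation}
From now on $V\ge V_0\ge\sqrt2L_0$. We fix $t$ and write $f=f^h_t$, $D=D(f)$.

\begin{prop}\label{hardy}
Let $h\le h_0$, with $h_0$ small enough. Let $L_0\le L\le V/\sqrt2$ and $R=2L/h$. For every bounded even function $\psi:\Z^3\to[0,\infty)$,
$$
\sum_{\min\{|v|,|v_*|\}\le L}f(v)f(v_*)\,\psi\Big(\frac{v-v_*}h\Big)
\le CL^{15}\,\|\psi\|_\infty^{1-\nu/2}\,[\psi]_R^{\nu/2}\,(1+D).
$$
\end{prop}

For $L=V/\sqrt2$, the sum includes all the pairs of $\cP$, and all these pairs satisfy $|u|\le R$.

\begin{proof}
By homogeneity we take $\|\psi\|_\infty=1$. By symmetry it suffices to fix $v_*$, to set $\Psi(v)=\psi((v-v_*)/h)$, and to bound $\sum_{|v|\le L}f(v)\Psi(v)$. We do so by letting $v$ collide with a third velocity $w$. We put $\kappa=c_0L^{-3}$ and $\tau=\kappa^{-2}[\psi]_R$, and we choose the constants $c_0,r_0\in(0,1)$ in Step 1.

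\smallskip
\emph{Step 1.} Fix $v$ with $|v|\le L$ and $\Psi(v)>0$. If $|w|\le L_0$ and $w\ne v$, then $(v,w)\in\cP$, and $u=(v-w)/h$ satisfies $0<|u|\le R$. Set
$$
\widehat\Psi(v,w)=\frac1{N(u)}\sum_{u'\in S(u)}\Psi\big(v+h(u'-u)/2\big).
$$
We say that $w$ is a \emph{good partner} of $v$ if $|w|\le L_0$, $|v-w|\ge r_0$, $\widehat\Psi(v,w)\le\tau$, and $u/|u|$ is $\kappa$-regular for $\mu_u$. Let us count the other points $w$ with $|w|\le L_0$.

At most $C(1+r_0/h)^3$ of them satisfy $|v-w|<r_0$. By Lemma \ref{sob}, applied on each lattice sphere, regularity fails for at most $C\kappa R^3$ values of $u$. By \eqref{poor}, $N(u)<\kappa R$ for at most $8\kappa R^3$ values of $u$. Finally, if $0<|z|\le R$, Lemma \ref{plane} shows that $\Pi_z$ contains at most $CR^2\gcd(z)/|z|$ points with $|u|\le R$. Exchanging the sums over $u$ and $z=(u'-u)/2$, we get
\begin{align*}
\sum_{|w|\le L_0,\ N(u)\ge\kappa R}\widehat\Psi(v,w)
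&\le\frac C{\kappa R}\Big(R^3\Psi(v)+R^2\sum_{0<|z|\le R}\frac{\gcd(z)}{|z|}\Psi(v+hz)\Big)\\
&\le C\kappa^{-1}R^3[\psi]_R.
\end{align*}
Hence at most $C\kappa R^3$ terms of this sum exceed $\tau$.

Altogether, the set $E$ of excluded points satisfies $h^3\#E\le C(h+r_0)^3+Cc_0$. We choose $c_0$, $r_0$ and $h_0$ so that this is at most $m_0$. By \eqref{spread}, the good partners of $v$ then carry at least half of the mass of $f$, whence
\begin{equation}\label{third}
\sum_{|v|\le L}f(v)\Psi(v)\le2\sum_{|v|\le L}\ \sum_{w\text{ good for }v}f(v)f(w)\Psi(v).
\end{equation}

\smallskip
\emph{Step 2.} Partition $\cP$ into classes, two pairs being in the same class if they are equal or related by a collision. The map $(v,w)\mapsto u/|u|$ identifies a class $K$ with the support of a measure $\mu_u$, and $\#K=N(u)$. Both $|v-w|$ and $\widehat\Psi(v,w)$ are constant on $K$; the latter is the average of $\Psi(v)$ over $K$.

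Let $K$ be a class which contributes to \eqref{third}. On it we have $\widehat\Psi\le\tau$ and $r_0\le|v-w|\le2L$. Since $\gamma>-3$, assumption \textbf{(A1)} gives $\theta^{-2-\nu}/N(u)\le CL^3\Gamma$ for the collisions inside $K$. We apply Lemma \ref{sob} with $g=\sqrt{f(v)f(w)}$ and multiply by $N(u)$. The contribution of $K$ to \eqref{third} is thus at most
$$
C\kappa^{-2}\tau^{\nu/2}\Big(L^3\sum_{\text{collisions in }K}\Gamma\big(\sqrt{F'}-\sqrt F\big)^2+\sum_{(v,w)\in K}f(v)f(w)\Big).
$$
We sum over $K$ and note that $\kappa^{-2}\tau^{\nu/2}\le CL^{12}[\psi]_R^{\nu/2}$.
\end{proof}

A first application concerns small relative velocities. We set $\eta=\gamma+2+\nu/2$, which is positive by \textbf{(A2)}.

\begin{lem}\label{close}
For $L_0\le L\le V/\sqrt2$ and $0<r\le1$,
$$
\sum_{\substack{\min\{|v|,|v_*|\}\le L\\0<|v-v_*|\le r}}f(v)f(v_*)\,|v-v_*|^{\gamma+2}\le CL^{15}r^\eta(1+D).
$$
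\end{lem}

\begin{proof}
For $h\le\rho\le1$, let $\psi$ be the indicator function of $\{|u|\le\rho/h\}$. Only the vectors $|z|\le2\rho/h$ enter $[\psi]_R$, so that $[\psi]_R\le C(h+\rho^2)\le C\rho$ by \eqref{gcd}. By Proposition \ref{hardy}, the pairs with $\rho/2<|v-v_*|\le\rho$ contribute at most $CL^{15}\rho^\eta(1+D)$. It remains to sum over $\rho=2^{-j}r\ge h$.
\end{proof}

\section{The consistency inequality}\label{s:cons}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $\int D\,dt$ is contained in \eqref{apriori}. Let $\varphi\in\cF_k$, with $k=2$ in case (i) and $k=1$ in case (ii). In both cases $\nu<k$ and $1\le\gamma+2k\le6$. We take $L=V/\sqrt2$ and $R=\sqrt2V/h$.

Let $\theta_0\in(0,1]$, and let $\chi$ be the piecewise affine function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We split $b=b^0+b^1$, where $b^1(\theta)=\chi(\theta/\theta_0)b(\theta)$, and accordingly $\Gamma=\Gamma^0+\Gamma^1$ and $A=A^0+A^1$. Both $\Gamma^0$ and $\Gamma^1$ have the symmetries of $\Gamma$. Since $\frac d{dt}\la f,\varphi\ra=\frac12\sum\Gamma F\Delta\varphi$, the quantity to be estimated is $I_1-I_2+I_3$, where
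\begin{gather*}
I_1=\frac12\sum_{\text{collisions}}\Gamma^0F\Delta\varphi,\qquad I_2=\sum_{\cP}F\,A^0\varphi,\\
I_3=\sum_{\cP}F\Big(\frac12\sum_{u'}\Gamma^1\Delta\varphi-A^1\varphi\Big).
\end{gather*}

\smallskip
\emph{Step 1.} Reversing a collision changes the sign of $\Delta\varphi$. Hence $I_1=\frac14\sum\Gamma^0(F-F')\Delta\varphi$. We factor $F-F'=(\sqrt F-\sqrt{F'})(\sqrt F+\sqrt{F'})$, as in \cite{VH}, and obtain
$$
|I_1|^2\le CD\sum_{\cP}F\sum_{u'}\Gamma^0(\Delta\varphi)^2.
$$
By \eqref{taylor}, $|\Delta\varphi|\le C\theta|v-v_*|^k$. We group the angles in the intervals $(\delta,2\delta]$, with $\delta=2^{-j}\theta_0$ and $j\ge0$. In such an interval, $|u'-u|\le2\delta|u|$. Moreover $|v-v_*|^{\gamma+2k}\le CV^6|u|/R$, because $|v-v_*|=\sqrt2V|u|/R$ and $1\le\gamma+2k\le6$. Thus
$$
\sum_{u'}\Gamma^0(\Delta\varphi)^2\le CV^6\sum_\delta\delta^{-\nu}\psi_\delta(u).
$$
Proposition \ref{hardy} and Lemma \ref{caps} give
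$$
\sum_{\cP}F\psi_\delta(u)\lesssim V^{15}\,\delta^{1-\nu/2}\,\delta^{\nu}\,(1+D).
$$
As $\nu<2$, the sum over $\delta$ converges, and
\begin{equation}\label{I1}
|I_1|\lesssim V^{11}\theta_0^{(2-\nu)/4}(1+D).
\end{equation}

\smallskip
\emph{Step 2.} By \eqref{taylor}, $|A^0\varphi|\le C\theta_0^{k-\nu}|v-v_*|^{\gamma+k}$. If $\gamma+k\ge0$, we bound the last factor by $CV^4$. Otherwise $k=2$, and we use Lemma \ref{close} with $r=1$. In both cases,
\begin{equation}\label{I2}
|I_2|\le CV^{15}\theta_0^{k-\nu}(1+D).
\end{equation}

\smallskip
\emph{Step 3.} By \textbf{(A1)} and \eqref{taylor}, the function $\sigma\mapsto b^1(\theta)\Delta\varphi$ has Lipschitz constant at most $C\theta_0^{-2-\nu}|v-v_*|^k$. It vanishes at $\theta=0$, so we may include the term $u'=u$ in $I_3$. Therefore
$$
|I_3|\le C\theta_0^{-2-\nu}\sum_{\cP}F\,|v-v_*|^{\gamma+k}\,\omega(u).
$$
Proposition \ref{hardy} and Lemma \ref{equi} give $\sum_{\cP}F\omega(u)\lesssim V^{15}h^{\nu/12}(1+D)$.

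If $k=1$, we use $|v-v_*|^{\gamma+1}\le CV^2$. If $k=2$, we set $r=h^{\nu/24}$. For $|v-v_*|\le r$ we use $\omega\le\pi$ and Lemma \ref{close}, and otherwise we use $|v-v_*|^{\gamma+2}\le CV^4/r$. This yields
\begin{equation}\label{I3}
|I_3|\lesssim V^{19}\theta_0^{-2-\nu}h^{\beta_k}(1+D),\qquad
\beta_1=\frac\nu{12},\quad\beta_2=\frac{\nu\min\{\eta,1\}}{24}.
\end{equation}

\smallskip
\emph{Step 4.} Let $a_k=(k-\nu)/(2k)$, which is at most $\min\{(2-\nu)/4,\,k-\nu\}$. We add \eqref{I1}, \eqref{I2} and \eqref{I3}, and choose $\theta_0=h^{\beta_k/(a_k+2+\nu)}$. Since $R^\e\le CV^\e h^{-\e}$, we obtain \eqref{cons} for every
$$
\alpha<\frac{a_k\beta_k}{a_k+2+\nu}.
$$
The right-hand side is positive, and it equals $\alpha_1$ when $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
Write $f^n=f^{h_n}$. Let $\varphi\in C^2_c(\R^3)$ be supported in $\{|v|\le L-1\}$, with $L\ge L_0$. In this proof, constants may depend on $\varphi$, $L$ and $T$.

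\smallskip
\emph{Step 1.} The function $A\varphi$ is continuous off the diagonal. Since $|\overline{\Delta\varphi}|\le C\min\{1,\theta^2|v-v_*|^2\}$, we have
$$
|A\varphi|\le C|v-v_*|^{\gamma+2}\ind_{\{|v-v_*|\le1,\ |v|\le L\}}+C|v-v_*|^{\gamma+\nu}\ind_{\{|v-v_*|>1\}}.
$$
For small $r>0$, let $\zeta_r:\R^6\to[0,1]$ be continuous, with compact support disjoint from the diagonal, and equal to $1$ where $|v-v_*|\ge r$ and $|v|^2+|v_*|^2\le r^{-2}$. Lemma \ref{close} and \eqref{apriori} show that for $n$ large,
\begin{equation}\label{ui}
\int_0^T\la f^n_s\otimes f^n_s,(1-\zeta_r)|A\varphi|\ra\,ds\le\e_r:=C\big(r^\eta+r^{2-\max\{\gamma+\nu,0\}}\big).
\end{equation}
By \textbf{(A2)}, $\e_r\to0$ as $r\to0$. For fixed $r$ and large $n$, the lattice pairs in the support of $\zeta_r$ belong to $\cP$. Hence Theorem \ref{main} gives
\begin{equation}\label{approx}
\limsup_{n\to\infty}\ \sup_{t\le T}\Big|\la f^n_t-f^n_0,\varphi\ra-\int_0^t\la f^n_s\otimes f^n_s,\zeta_rA\varphi\ra\,ds\Big|\le\e_r.
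\end{equation}

\smallskip
\emph{Step 2.} Each $\zeta_rA\varphi$ is bounded, so \eqref{approx} shows that the continuous functions $t\mapsto\la f^n_t,\varphi\ra$ form an equicontinuous sequence. We apply the Arzel\`a--Ascoli theorem to a countable dense family of test functions. As the energy is bounded, we obtain a subsequence converging for $d_1$, locally uniformly in time, to a continuous family $(f_t)$ starting from $f_0$.

The function $(1-\zeta_r)|A\varphi|$ is nonnegative and lower semicontinuous, so \eqref{ui} holds for $f$ as well. We let $n\to\infty$ and then $r\to0$ in \eqref{approx}, and we obtain \eqref{weak}. Finally, the energy of $f_0^n$ tends to that of $f_0$, and $\limsup H(f^n_0)\le\int f_0\log f_0$ by Jensen's inequality. The last assertion follows from \eqref{hth} and the lower semicontinuity of energy and entropy, applied to the densities $\bar f_t^{h_n}$.
\end{proof}

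\section{Application to hard and moderately soft potentials}\label{s:rate}

We now assume \textbf{(A3)}. Then $|A\varphi|\le C|v-v_*|^{1+\gamma}$ for $\varphi\in\cF_1$, and $0<1+\gamma\le2$. By dominated convergence, \eqref{weak} extends to all Lipschitz functions. We fix a weak solution $(f_t)$ starting from $f_0$, and we study the continuous function
$$
W(t)=d_1(f_t,f^h_t).
$$
The measure $f_0^h$ is obtained from $f_0$ by rounding and by conditioning on $\Lambda$. Hence
\begin{equation}\label{init}
\begin{aligned}
W(0)&\le Ch+C\int_{|v|>V/2}|v|f_0\,dv,\\
|\la f^h_0-f_0,|v|^2\ra|&\le Ch+C\int_{|v|>V/2}|v|^2f_0\,dv.
\end{aligned}
\end{equation}
By Theorem \ref{main}(ii), for $\alpha\in(0,\alpha_1)$ and $\varphi\in\cF_1$,
$$
\Big|\frac d{dt}\la f^h_t,\varphi\ra-\la f^h_t\otimes f^h_t,A\varphi\ra\Big|\le r(t),
$$
where
\begin{equation}\label{source}
r(t)=CV^{20}h^\alpha\big(1+D(f^h_t)\big)+C\!\!\sum_{|v|^2+|v_*|^2>V^2}\!\!f^h_t(v)f^h_t(v_*)|v-v_*|^{1+\gamma}.
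\end{equation}

\subsection{Stability with a source term}
The following lemma is a variant of \cite[Theorem 2.2]{FM}, and its proof uses the method of that paper. We write $x=v-v_*$ and $\tx=\tv-\tv_*$, and we set
$$
\Omega=\max\{|x|,|\tx|\}^\gamma\quad\text{if }\gamma>0,\qquad\Omega=|x|^\gamma\quad\text{if }\gamma\le0.
$$
When $\gamma<0$, it is important that $\Omega$ involves only the exact solution.

\begin{lem}\label{stab}
Let $K\in L^1(0,T)$. Assume that for almost every $t$, some optimal coupling $\pi$ of $f_t$ and $f^h_t$ satisfies
$$
\iint\Omega\,|x-\tx|\,\pi(dv,d\tv)\,\pi(dv_*,d\tv_*)\le K(t).
$$
Then $W(t)\le W(0)+\int_0^t(r(s)+CK(s))\,ds$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\varphi\in\cF_1$. When integrating against a symmetric measure, we may replace $A\varphi$ by
$$
A'\varphi(v,v_*)=\Phi\int b(\theta)\big[\varphi(v+z)-\varphi(v)\big]d\sigma,
$$
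where $\Phi=|x|^\gamma$ if $x\ne0$ and $\Phi=0$ otherwise. Define $\tilde\Phi$ in the same way from $\tx$.

Let $O$ be a rotation taking the direction of $x$ to that of $\tx$, about an axis orthogonal to both. If one vector vanishes, we give it the direction of the other and take $O=I$. We change $\sigma$ into $O\sigma$ in $A'\varphi(\tv,\tv_*)$. The two deviation angles then coincide, and the jumps are $z=(|x|\sigma-x)/2$ and $\tz=(|\tx|O\sigma-\tx)/2$. The matrix $|x|I-|\tx|O$ has norm $|x-\tx|$, whence
$$
|z|\le\theta|x|/2,\qquad|\tz|\le\theta|\tx|/2,\qquad|z-\tz|\le\theta|x-\tx|/2.
$$
Set $\xi=|v-\tv|-\varphi(v)+\varphi(\tv)\ge0$. The quantity
$$
\varphi(v+z)-\varphi(v)-\varphi(\tv+\tz)+\varphi(\tv)
$$
is at most $|z-\tz|+\xi$, and also at most $|z|+|\tz|$. Hence it is at most $|z-\tz|+\min\{\xi,\theta|x|\}$. We use this bound at the common rate $\min\{\Phi,\tilde\Phi\}\le\Omega$.

For the remaining rates, we claim that
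$$
(\Phi-\tilde\Phi)_+|x|+(\tilde\Phi-\Phi)_+|\tx|\le\Omega\,|x-\tx|.
$$
This is clear if $x$ or $\tx$ vanishes. Otherwise, let $0<p\le q$ be their norms. If $\gamma\in[0,1]$, then $(q^\gamma-p^\gamma)q\le q^\gamma(q-p)$. If $\gamma\in(-1,0)$, then $(p^\gamma-q^\gamma)p\le q^\gamma(q-p)$ and $q^\gamma\le\Omega$. The claim follows.

Since $\int\theta\,b\,d\sigma<\infty$, we conclude that for every $M>0$,
\begin{equation}\label{point}
A'\varphi(v,v_*)-A'\varphi(\tv,\tv_*)\le C\Omega|x-\tx|+M\xi+|x|^{1+\gamma}\int\theta\,b\,\ind_{\{\Phi b>M\}}\,d\sigma.
\end{equation}

\smallskip
\emph{Step 2.} Let $\e_M(t)$ be the integral of the last term against $f_t\otimes f_t$. It does not depend on $\varphi$, and it tends to $0$ in $L^1(0,T)$ as $M\to\infty$. Set $W_\varphi(t)=\la f_t-f^h_t,\varphi\ra$. Since $\pi$ is optimal, $\int\xi\,d\pi=W-W_\varphi$. Integrating \eqref{point} against $\pi\otimes\pi$, we get for almost every $t$
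$$
W_\varphi'\le k_M+M(W-W_\varphi),\qquad k_M=r+CK+\e_M.
$$
We multiply by $e^{Mt}$, integrate, and take the supremum over $\varphi$:
$$
e^{Mt}W(t)\le U(t):=W(0)+\int_0^te^{Ms}\big(k_M(s)+MW(s)\big)ds.
$$
It follows that $(e^{-Mt}U)'\le k_M$, so that $W(t)\le W(0)+\int_0^tk_M\,ds$. We let $M\to\infty$.
\end{proof}

\subsection{Hard potentials}
We have no bound on the higher moments of $f^h$. Conservation of energy will replace it.

\begin{proof}[Proof of Corollary \ref{hard}]
\emph{Step 1.} Fix $p\in(1/\rho,1/\gamma)$ and set $L=|\log h|^p$. For small $h$ we have $1\le L\le V/4$ and
$$
\sup_{[0,T]}\int_{|v|>L}|v|^2f_t(dv)\le h.
$$
By \eqref{init}, $W(0)\le Ch$, and the constant energies of $f^h_t$ and $f_t$ differ by at most $Ch$. The function $\min\{|v|^2,L^2\}$ is $2L$-Lipschitz. Subtracting its integral from the energy, we get $\la f^h_t,(|v|^2-L^2)_+\ra\le Ch+2LW(t)$. Hence
\begin{equation}\label{tail}
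m(t):=\int_{|v|>2L}|v|^2\,(f_t+f^h_t)(dv)\le C\big(h+LW(t)\big).
\end{equation}

\smallskip
\emph{Step 2.} Let $Z=\max\{|v|,|v_*|,|\tv|,|\tv_*|\}$. Since $0<\gamma\le1$,
$$
\Omega|x-\tx|\le CL^\gamma\big(|v-\tv|+|v_*-\tv_*|\big)+CL^{\gamma-1}Z^2\ind_{\{Z>2L\}}.
$$
The integral of $Z^2\ind_{\{Z>2L\}}$ against $\pi\otimes\pi$ is at most $2m(t)$. By \eqref{tail}, Lemma \ref{stab} applies with $K=C(L^\gamma W+h)$. In the last sum of \eqref{source}, one of the two speeds exceeds $2L$. This sum is therefore also at most $CL^{\gamma-1}m(t)\le C(L^\gamma W+h)$.

We use \eqref{source} with an exponent $\alpha'\in(\alpha,\alpha_1)$. Gronwall's lemma and \eqref{apriori} give
$$
\sup_{[0,T]}W\le C(1+T)\,V^{20}h^{\alpha'}e^{CTL^\gamma}.
$$
As $L^\gamma=o(|\log h|)$, this proves (i).

\smallskip
\emph{Step 3.} For (ii), we recall that energy-preserving weak solutions exist, see \cite[Section 1.3]{F21}. By \cite[Theorem 1(ii)]{F21}, if $\la f_0,e^{a_0|v|^\rho}\ra<\infty$ with $\rho\in(0,2]$, they satisfy $\sup_{t\ge0}\la f_t,e^{a|v|^\rho}\ra<\infty$ for some $a>0$.

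That theorem assumes that $\beta(\theta)=b(\theta)\sin\theta$ is comparable to $\theta^{-1-\nu}$ on all of $(0,\pi]$. The equation depends only on $\beta(\theta)+\beta(\pi-\theta)$. We can thus meet this condition by adding a small constant to $\beta$ on $(\pi/2,\pi]$ and subtracting it on $(0,\pi/2)$.
\end{proof}

\subsection{Maxwellian molecules and moderately soft potentials}

\begin{proof}[Proof of Corollary \ref{soft}]
By symmetry,
$$
\iint|x|^\gamma|x-\tx|\,d\pi\,d\pi\le2\iint|v-v_*|^\gamma\,|v-\tv|\,d\pi\,d\pi\le2J(t)W(t),
$$
so Lemma \ref{stab} applies with $K=2JW$. By the energy bound, the last sum in \eqref{source} is at most $CV^{\gamma-1}\le C/V$, and \eqref{init} gives $W(0)\le C(h+1/V)$. Gronwall's lemma and \eqref{apriori} prove (i).

If $\gamma=0$, then $J=1$. Let now $-\nu<\gamma<0$. By \cite[Corollary 2.4(iii)]{FM}, a datum satisfying \eqref{data}, with a finite moment of order $q>\gamma^2/(\gamma+\nu)$, gives rise to a weak solution with locally bounded energy which lies in $L^1_{\mathrm{loc}}([0,\infty),L^p(\R^3))$ for some $p>3/(3+\gamma)$. H\"older's inequality on $\{|v-v_*|\le1\}$ gives $J(t)\le1+C\|f_t\|_{L^p}$, and (ii) follows.
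\end{proof}

\end{document}
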